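# On Iterated Stepping-Up and Multicolour Hypergraph Ramsey Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $n\nrightarrow(s)^r_k$ if the $r$-subsets of an $n$-set can be $k$-coloured with no monochromatic set of size $s$. We show that for $r\ge5$, $k\ge3$ and every $t\ge1$,
$$\text{if } n\nrightarrow(s)^r_k \text{ then } \operatorname{twr}_{t+1}(n)\nrightarrow(s+t)^{r+t}_{k+1}.$$
Thus one additional colour pays for any number of steps, whereas the lemma of Jartoux, Keller, Smorodinsky and Yuditsky needs about $5t/2$. For $r\ge15$ and any $k\ge2$, the additional colour can be exchanged for one additional vertex in a single colour. This yields bounds on hypergraph Ramsey numbers, several of them tight, whose constants do not depend on the uniformity. It also determines the order of magnitude of the subset-colouring number of hypergraphs.

## 1 Introduction

Lower bounds on hypergraph Ramsey numbers usually come from *stepping up*: a colouring of $r$-sets on $n$ points is turned into a colouring of $(r+1)$-sets on $2^n$ points. Each step has a cost, in colours or in clique size, and these costs accumulate as the uniformity grows. We show that the cost need only be paid once.

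**Notations.** Let $[\![n]\!]=\{0,\dots,n-1\}$, and let $[S]^r$ be the family of $r$-subsets of $S$. Logarithms are binary, $\operatorname{twr}_1(x)=x$ and $\operatorname{twr}_{j+1}(x)=2^{\operatorname{twr}_j(x)}$.

**Definition 1.1.** We write $n\nrightarrow(s_0,\dots,s_{k-1})^r$ if there is $f\colon[[\![n]\!]]^r\to[\![k]\!]$ such that, for each $i$, no set of size $s_i$ has all its $r$-subsets in colour $i$. If every $s_i$ equals $s$ we write $n\nrightarrow(s)^r_k$. The Ramsey number $r_k(s;r)$ is the least $n$ for which this fails.

We prove two stepping-up lemmata.

**Theorem 1.2.** *Let $k\ge2$, $r\ge3$, $n,t\ge1$ and $s_0,\dots,s_{k-1}\ge r+1$. If $n\nrightarrow(s_0,\dots,s_{k-1})^r$ then*
$$\operatorname{twr}_{t+1}(n)\nrightarrow(s_0+t,\dots,s_{k-1}+t,\underbrace{r+t+1,\dots,r+t+1}_{\eta\text{ terms}})^{r+t},$$
*where, independently of $t$,*
$$\eta=\begin{cases}1&\text{if } r\ge5\text{ and }k\ge3,\text{ or if }r\ge15,\\ 2&\text{if }5\le r\le14\text{ and }k=2,\\ 4&\text{if }r\in\{3,4\}.\end{cases}$$

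**Theorem 1.3.** *Under the same hypotheses, put $N=\operatorname{twr}_{t+1}(n)$.*

- *(a) If $r\ge15$, or if $r\ge5$ and $k\ge4$, then $N\nrightarrow(s_0+t+1,\,s_1+t,\dots,s_{k-1}+t)^{r+t}$.*
- *(b) If $r\ge5$, then $N\nrightarrow(s_0+t+8,\,s_1+t,\dots,s_{k-1}+t)^{r+t}$.*
- *(c) If $r\ge4$, then $N\nrightarrow(s_0+t+4,\,s_1+t+4,\,s_2+t,\dots,s_{k-1}+t)^{r+t}$.*

Ideally there would be neither an additional colour nor an additional vertex. We have not proved or refuted that statement. Appendix A shows that stepping-up colourings of the usual kind cannot achieve it.

By Theorem 1.2, the $5$-uniform Ramsey numbers control all higher uniformities, up to one colour and a polynomial at the top of the tower.

**Corollary 1.4.** *For $k\ge4$, $s>r\ge5$ and $t\ge1$,*
$$\operatorname{twr}_{t+1}\big(r_{k-1}(s;r)-1\big)<r_k(s+t;r+t)\le\operatorname{twr}_{t+1}\big(r_k(s;r)^{r+1}\big).$$

Starting from known bounds in low uniformity, we obtain the following.

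**Corollary 1.5.** *There are absolute constants $c,C>0$ with these properties.*

1. *For all $k\ge4$ and $s>r\ge2$,*
$$\operatorname{twr}_r\big(ck\max\{s-r,\log k\}\big)\le r_k(s;r)\le\operatorname{twr}_r\big(C(s-r)k\log k\big).$$
*In particular $r_k(r+1;r)=\operatorname{twr}_r(\Theta(k\log k))$ and $r_4(s;r)=\operatorname{twr}_r(\Theta(s-r))$, uniformly in $r$.*
2. *For $r\ge3$ and $s\ge r+C$, we have $r_2(s;r)\ge\operatorname{twr}_{r-1}(c(s-r)^2)$.*
3. *For $r\ge4$ and $s\ge r+C$, we have $n\nrightarrow(s,r+1)^r$ whenever $n\le\operatorname{twr}_{r-1}(c(s-r)^{1/5})$.*

**Subset colouring in hypergraphs.** Let $k(n,r)$ be the least $k$ such that, in every hypergraph of chromatic number $n$, the $r$-sets of vertices can be $k$-coloured with no monochromatic hyperedge of size at least $r+1$. With $L$ the $(r-1)$-fold logarithm of $rn$, the bounds of [12] are $\Omega(L/\log L)$ and $O(L+r)$. We show that the lower bound is the truth, uniformly in $r$ (Corollary 4.1).

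### 1.1 Previous results

The original lemma of Erdős and Hajnal (see [10]) states that
$$\text{if } r\ge3 \text{ and } n\nrightarrow(s)^r_k \text{ then } 2^n\nrightarrow(2s+r-4)^{r+1}_k,\tag{1}$$
$$\text{if } n\nrightarrow(s)^2_k \text{ then } 2^n\nrightarrow(s+1)^3_{2k}.\tag{2}$$

One line of improvements raises each size by exactly one and adds colours. Erdős, Hajnal, Máté and Rado [6] add exponentially many in $r$, and Axenovich, Gyárfás, Liu and Mubayi [1] add $k+2r-4$. Jartoux, Keller, Smorodinsky and Yuditsky [12] add one colour for $r=3$, two for even $r\ge4$ and three for odd $r\ge5$.

A second line keeps the palette. Conlon, Fox and Sudakov [3] replaced $2s+r-4$ by $s+3$ for $r\ge4$. Recently Lysenstøen [14] showed, for $r\ge5$, that one size may grow by two and the others by one, provided the sizes exceed thresholds that grow with $r$. For two colours the threshold $2r$ suffices. If one size is $r+1$, the other must be at least about $2^{r-3}$.

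With each of these lemmata, $t$ steps incur a loss at least proportional to $t$. For small $r$ and very few steps, [12] and [14] remain better than our theorems in some cases. The bound in Corollary 1.5(3) was known for $s$ at least exponential in $r$ [4, 9, 14].

Shift graphs and monotone paths give lower bounds for $s$ close to $r$ [2, 5, 15, 18], but they do not accept an input colouring. They yield $\operatorname{twr}_r(ck)$ for $r_k(r+1;r)$ when $k\ge 4$, and, for fixed $k$, a tower of height $r-1$ in a polynomial of $s-r$.

Our proof combines the two methods. Sets that behave monotonically through all $t$ steps inherit the input colour, as in the Erdős–Hajnal construction. All other sets are described by words over one fixed alphabet, using the antichain colouring of arcs due to Harner and Entringer [11] and to Poljak and Rödl [17]. Colouring such words by ascents or by local maxima follows [5, 18]. Parity rules related to our table in Lemma 2.8 appear in [12, 14].

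### 1.2 Organization of the paper

Theorems 1.2 and 1.3 are proved in Section 2, and the two corollaries in Section 3. Section 4 treats subset colouring. Appendix A discusses the loss that remains.

## 2 An iterated stepping-up lemma

Fix $k,n,r,t$ and $(s_i)$ as in the theorems, and a colouring $f$ witnessing $n\nrightarrow(s_0,\dots,s_{k-1})^r$. Put $m=r+t$ and $N=\operatorname{twr}_{t+1}(n)$. We colour the $m$-subsets of $[\![N]\!]$ directly, without colouring the intermediate uniformities.

### 2.1 Preliminary results and definitions

**Splitting indices.** For distinct natural numbers $x,y$, let $\delta(x,y)$ be the highest binary position in which they differ. If $y$ lies strictly between $x$ and $z$, then
$$\delta(x,y)\ne\delta(y,z)\quad\text{and}\quad\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.\tag{3}$$

**Separating symbols.** Let $E=\{1,2,3,4\}$. Fix a bijection $S$ from the six symbols $+,-,1,2,3,4$ to the six $2$-subsets of $E$. Also put $S(0)=S(+)$; the symbol $0$ will never occur in the same sequence as $+$ or $-$. When $S(p)\ne S(q)$, let $\sigma(p,q)=\min(S(q)\setminus S(p))$. Whenever both sides are defined,
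$$\sigma(p,q)\ne\sigma(q,p'),\tag{4}$$
because the left side lies in $S(q)$ and the right side does not.

**Walks and runs.** For $j\ge1$ let $A_j=([\![j]\!]\times\{+,-\})\cup E$. The *class* $\bar a$ of $a\in A_j$ is its sign if $a\notin E$, and is $a$ itself otherwise.

- A *walk* is a sequence in $A_j$ whose consecutive entries are distinct.
- A *run* is a non-empty sequence $(x_1,\epsilon),(x_2,\epsilon),\dots$ with a single sign $\epsilon$ and with $x_1,x_2,\dots$ strictly monotone.
- An entry of a walk is *inner* if it has two neighbours and forms a run with them. Deleting an inner entry leaves a walk.

For distinct $a,b\in A_{2^j}$ define $\partial(a,b)\in A_j$ by
$$\partial(a,b)=\begin{cases}(\delta(x,y),\operatorname{sgn}(y-x))&\text{if }a=(x,\epsilon),\ b=(y,\epsilon),\\ \sigma(\bar a,\bar b)&\text{if }\bar a\ne\bar b.\end{cases}$$
We apply a map defined on pairs to a sequence by applying it to every two consecutive entries. This shortens the sequence by one.

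**Observation 2.1.** *Let $u$ be a walk in $A_{2^j}$.*

1. *The sequence $\partial u$ is a walk in $A_j$.*
2. *If $\partial u$ is a run, then so is $u$. Moreover, for $h\ge1$, the map $\partial$ sends the subsequences of $u$ of length $h+1$ onto the subsequences of $\partial u$ of length $h$.*
3. *Deleting an inner entry of $\partial u$ gives $\partial u'$, where $u'$ is $u$ with an inner entry deleted.*

*Proof.* (1) Let $a,b,c$ be consecutive in $u$. If $\partial(a,b)$ and $\partial(b,c)$ both lie in $E$, use (4). If exactly one does, they differ. If neither does, then either their signs differ, or $a,b,c$ is a run and (3) applies.

(2) The entries of $\partial u$ lie outside $E$ and have a common sign, so $u$ is a run. Let $x_1,x_2,\dots$ be its first coordinates and put $\delta_p=\delta(x_p,x_{p+1})$. By (3), for $p<q$ the value $\delta(x_p,x_q)$ is $\delta_{q-1}$ if the $\delta_p$ increase, and is $\delta_p$ if they decrease. So the subsequence at positions $p_0<\dots<p_h$ is sent to the one at positions $p_1-1,\dots,p_h-1$, or to the one at $p_0,\dots,p_{h-1}$, respectively. All subsequences of length $h$ arise in this way.

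(3) Let the inner entry be $\partial(u_p,u_{p+1})$. By part (2), $u_{p-1},\dots,u_{p+2}$ is a run, so $u_p$ and $u_{p+1}$ are inner. Delete $u_{p+1}$ if its three splitting indices increase, and $u_p$ if they decrease. By (3), this removes the chosen entry from $\partial u$ and changes nothing else. ∎

**Regular sets.** Identify $X=\{x_1<x_2<\cdots\}\subset[\![N]\!]$ with the run $(x_1,+),(x_2,+),\dots$ in $A_N$. If $|X|>t$, then $\partial^tX$ is a walk in $A_n$. We call $X$ *regular* if $\partial^tX$ is a run, and then write $\Delta(X)\subset[\![n]\!]$ for the set of its first coordinates. Thus $|\Delta(X)|=|X|-t$. Applying Observation 2.1(2) $t$ times gives the following.

**Observation 2.2.** *If $X$ is regular and $|X|\ge m$, then all its $m$-subsets are regular, and $\Delta$ maps $[X]^m$ onto $[\Delta(X)]^r$.*

**The word of a set.** A *word* is a non-empty sequence over $\{0\}\cup E$. It is *null* if all its letters are $0$. A *factor* is a block of consecutive letters.

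A *face* of a word of length at least two is obtained by deleting its first letter, its last letter, or any one $0$. A *reduction* is obtained by taking faces any number of times, possibly none. A word is *admissible* if none of its reductions has two equal consecutive non-zero letters.

The next lemma is the key point: its alphabet does not depend on $t$.

**Lemma 2.3.** *Let $1\le\ell\le r-2$. To each $X\subset[\![N]\!]$ with $|X|>m-\ell$ one can assign a word $\lambda(X)$ of length $|X|-m+\ell$ such that:*

1. *$\lambda(X)$ is null if and only if $X$ is regular;*
2. *every reduction of $\lambda(X)$ is $\lambda(X')$ for some $X'\subset X$;*
3. *$\lambda(X)$ is admissible.*

*Proof.* Define a map $\rho$ on pairs of distinct elements of $A_n$, and a map $\tau$ on pairs of symbols, by
$$\rho(a,b)=\begin{cases}\operatorname{sgn}(y-x)&\text{if }a=(x,\epsilon),\ b=(y,\epsilon),\\ \sigma(\bar a,\bar b)&\text{if }\bar a\ne\bar b,\end{cases}\qquad \tau(p,q)=\begin{cases}0&\text{if }p=q,\\ \sigma(p,q)&\text{otherwise.}\end{cases}$$
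Put $\lambda(X)=\tau^{h}\rho\,\partial^tX$, where $h=r-1-\ell\ge1$. This has the stated length. By (4), no sequence produced by $\rho$ or $\tau$ has two equal consecutive letters from $E$.

(1) A sequence $\tau y$ is null exactly when $y$ is constant, and the repeated symbol of $y$ then lies outside $E$. Hence $\lambda(X)$ is null exactly when $\rho\,\partial^tX$ is constantly $+$ or constantly $-$. This says that $\partial^tX$ is a run.

(2) It suffices to treat faces. Deleting the least or the greatest element of $X$ deletes the first or the last letter of $\lambda(X)$.

A letter $0$ of $\tau y$ comes from a repeated symbol $pp$ in $y$. Deleting one copy of $p$ deletes that $0$ and changes nothing else. If $y$ was itself produced by $\tau$, then $p=0$ and we repeat the argument. Eventually $y=\rho\,\partial^tX$ and $p\in\{+,-\}$. Then $pp$ comes from three consecutive entries of $\partial^tX$ forming a run, and deleting the middle one turns $pp$ into $p$. By Observation 2.1(3), applied $t$ times, this is achieved by deleting one element of $X$.

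(3) This follows from part (2), since no word $\lambda(X')$ has two equal consecutive letters from $E$. ∎

### 2.2 Description and validity of the colouring

**Description.** A *rule of length $\ell$* is a colouring $c$ of the non-null admissible words of length $\ell$. Given such a rule with $\ell\le r-2$, define, for $X\in[[\![N]\!]]^m$,
$$F(X)=\begin{cases}f(\Delta(X))&\text{if $X$ is regular,}\\ c(\lambda(X))&\text{otherwise.}\end{cases}$$
The colours in $[\![k]\!]$ are *old*, and any others are *new*.

**Validity.** A non-null admissible word of length greater than $\ell$ is *pure in colour $i$* if all its non-null reductions of length $\ell$ have colour $i$. The *defect* of a word is its length minus the length of its longest block of zeros.

**Observation 2.4.** *Let $Z$ be monochromatic under $F$ in colour $i$, with $|Z|>m$.*

1. *The word $\lambda(Z)$ is null or pure in colour $i$.*
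2. *If $i$ is old and $\lambda(Z)$ has defect $d$, then $|Z|<s_i+t+d$.*
3. *If $i$ is new, then no reduction of $\lambda(Z)$ of length $\ell$ is null.*

*Proof.* Parts (1) and (3) follow from Lemma 2.3. For (2), we may assume $|Z|-d\ge m$, since $m<s_i+t$. The longest block of zeros is then the word of a regular set $Z'\subset Z$ of size $|Z|-d$. By Observation 2.2, $\Delta(Z')$ is monochromatic under $f$ in colour $i$. Hence $|Z|-d-t<s_i$. ∎

In particular, an old colour $i$ with no pure word has no monochromatic set of size $s_i+t$. This covers every old colour that the rule does not use. It remains to choose the rules.

*Proof of Theorem 1.2 for $r\in\{3,4\}$.* Take $\ell=1$ and give the four letters of $E$ four new colours. Suppose an $(m+1)$-set is monochromatic in a new colour. By Observation 2.4 its word is $aa$ with $a\in E$, which is not admissible. ∎

*Proof of Theorem 1.3(c).* Take $\ell=2$. Colour $xy$ with $0$ if $x<y$ and with $1$ if $x>y$. A word pure in colour $0$ consists of a possibly empty block of zeros followed by strictly increasing letters, so its defect is at most $4$. Colour $1$ is symmetric. ∎

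*Proof of Theorem 1.3(b).* Take $\ell=3$. Colour $xyz$ with $1$ if $x<y>z$, and with $0$ otherwise. In a non-null word of length $4$, if one of the two factors of length $3$ has colour $1$, then the other is non-null and has colour $0$. So no word is pure in colour $1$.

In a word pure in colour $0$, an ascent can only be followed by ascents. The word therefore has at most four letters before its zeros and at most four after them, or it has no zero and at most seven letters. Its defect is at most $8$. ∎

The sharp cases need more care. Call a rule with a distinguished colour $*$ *tight* if its only pure words of length $\ell+1$ are $a0^\ell$ and $0^\ell a$ with $a\in E$, and these are pure in $*$.

**Observation 2.5.** *For a tight rule with $\ell\ge2$, every pure word is pure in $*$ and has defect $1$.*

*Proof.* The non-null reductions of length $\ell+1$ of a pure word are pure in the same colour, so that colour is $*$. A non-zero letter in the interior of the word would lie in the interior of a factor of length $\ell+1$, which tightness excludes. A word $a0^jb$ with $a,b\in E$ reduces to $a0^{\ell-1}b$, which is also excluded. ∎

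**Lemma 2.6.** *There is a tight rule of length $3$ with colours $1,2,3,*$.*

*Proof.* For a non-null admissible word $xyz$, put $T=\{1,2,3\}\setminus\{x,z\}$ and
$$c(xyz)=\begin{cases}y&\text{if }y\in\{1,2,3\},\\ *&\text{if }y=4\text{ and }x,z\ne0,\\ \min T&\text{if }y=4\text{ and }0\in\{x,z\},\\ *&\text{if }y=0\text{ and }0\in\{x,z\},\\ \max T&\text{if }y=0\text{ and }x,z\neq0.\end{cases}$$
The rule is invariant under reversal. Let $wxyz$ be non-null and admissible. Up to reversal there are three cases.

- *$x,y\ne0$.* These letters differ, so we may assume $y\ne4$. Then $c(xyz)=y$, while $c(wxy)\ne y$.
- *$x\ne0$ and $y=0$.* If $z=0$, then $c(x00)=*\ne c(wx0)$. If $z\ne0$ and $x\ne4$, then $c(wx0)=x\ne c(x0z)$. If $z\ne0$ and $x=4$, then $c(40z)=\max(\{1,2,3\}\setminus\{z\})$. The face $w4z$ has colour $*$ or $\min(\{1,2,3\}\setminus\{z\})$, which is different.
- *$x=y=0$.* If $w,z\ne0$, then $c(w00)=*\ne c(w0z)$. Otherwise the word is $a000$ or $000a$, which is pure in $*$. ∎

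To use fewer colours we need longer words. Call position $p$ of a word $w$

- an *exit* if $p\ge3$, $w_{p-2}\ne0$ and $w_{p-1}=w_p=0$;
- a *turn* if $p\ge4$, $w_{p-2}\ge w_{p-1}<w_p$, and $p-1$ is not an exit.

Exits and turns are *marks*. It is immediate from the definitions that two consecutive positions cannot both be marks.

**Observation 2.7.** *Every non-null admissible word of length $11$ has a mark. Define its* age *as $11-p$, where $p$ is its last mark. If an admissible word of length $12$ has non-null prefix $u$ and non-null suffix $v$ of length $11$, then*
$$\operatorname{age}(v)=\operatorname{age}(u)+1\qquad\text{or}\qquad\operatorname{age}(v)=0<\operatorname{age}(u).$$

*Proof.* Suppose $w_1\dots w_{11}$ has no mark. As there is no exit, two consecutive zeros can occur only in an initial block of zeros. As there is no turn, $w_2\dots w_{11}$ is strictly increasing and then non-increasing. If $w_2=w_3=0$, the word is null. Otherwise $w_2\dots w_{11}$ is strictly increasing and then strictly decreasing. Over five letters such a sequence has length at most $9$, a contradiction.

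Now let $w$ have length $12$. The marks of $u$ are those of $w$ up to position $11$. Every mark of $v$ is a mark of $w$ at a position at least $4$, and every mark of $w$ at a position at least $5$ is a mark of $v$. Since $v$ has a mark, its last mark is the last mark of $w$. If this is position $12$ of $w$, then position $11$ is not a mark and the second alternative holds. Otherwise the first holds. ∎

**Lemma 2.8.** *There is a tight rule of length $13$ with colours $1,2,*$ such that every admissible word of length at least $15$ and defect at least $2$ has a reduction of length $13$ in colour $1$.*

*Proof.* A word of length $13$ or $14$ has *margins* $(i,j)$ if it has a maximal block of at least eight zeros, with $i$ letters before it and $j$ after it. A word of length $13$ is *sparse* if $w_3=\dots=w_{11}=0$, that is, if it has margins $i,j\le2$. Otherwise it is *dense*.

Colour the non-null sparse words by their margins:

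| | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| $i=0$ | | $*$ | $1$ |
| $i=1$ | $*$ | $1$ | $2$ |
| $i=2$ | $1$ | $*$ | $1$ |

Such a word has colour $1$ exactly when $i+j$ is even.

Colour a dense word by the age of its first eleven letters: $*$ if the age is $0$, colour $1$ if it is odd, and colour $2$ if it is positive and even. In particular:

- margins $(3,j)$ with $j\le2$ give age $6$ and colour $2$;
- margins $(i,3)$ with $i\le2$ give age $0$ and colour $*$;
- margins $(4,0)$ and $(0,4)$ give ages $5$ and $1$, so both have colour $1$.

*Tightness.* Let $w$ be non-null and admissible of length $14$, with prefix $w'$ and suffix $w''$ of length $13$.

- If both are dense, their colours differ by Observation 2.7.
- If only $w'$ is dense, then $w$ has margins $(3,j)$ with $j\le2$. So $w'$ has colour $2$, while $w''$ has margins $(2,j)$ and colour $1$ or $*$.
- If only $w''$ is dense, then $w$ has margins $(i,3)$ with $i\le2$. So $w''$ has colour $*$, while $w'$ has margins $(i,2)$ and colour $1$ or $2$.
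- If both are sparse, then $w$ has margins $(i,j)$ with $i,j\le2$. Deleting a central zero keeps the margins, and deleting the outer letter of a non-empty margin lowers $i+j$ by one. If $i+j\ge2$, these two faces are non-null and exactly one has colour $1$. If $i+j=1$, then $w$ is $a0^{13}$ or $0^{13}a$, which is pure in $*$.

*The second property.* Let $w$ have length at least $15$ and no reduction of length $13$ in colour $1$. By Observation 2.7, among three consecutive dense factors of length $13$ one has odd age. Hence $w$ has a sparse factor, and $w=u0^zv$ for a maximal block of $z\ge9$ zeros.

No factor of length $13$ has margins $(4,0)$ or $(0,4)$, so $i=|u|$ and $j=|v|$ are at most $3$. Suppose $i+j\ge2$. If $i+j\le4$, choose $i'\le i$ and $j'\le j$ with $i'+j'=2$. Otherwise choose $i'=j'=2$. In both cases
$$z\ge15-i-j\ge13-i'-j'.$$
So $w$ has a reduction of length $13$ with margins $(i',j')$. It has colour $1$, a contradiction. Hence $i+j\le1$, and the defect of $w$ is at most $1$. ∎

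*Proof of Theorem 1.2 for $r\ge5$.* Use Lemma 2.6 if $k\ge3$, and Lemma 2.8 if $k=2$ and $r\ge15$. Identify the numbered colours of the rule with distinct old colours, and let $*$ be the new colour.

By Observation 2.5, no old colour has a pure word. An $(m+1)$-set monochromatic in $*$ would have the word $a0^\ell$ or $0^\ell a$. Both have a null face, contradicting Observation 2.4(3).

If $k=2$ and $5\le r\le14$, first add an unused third colour of size $r+1$. ∎

*Proof of Theorem 1.3(a).* If $k\ge4$ and $r\ge5$, use Lemma 2.6 with $*$ identified with the old colour $0$. Observations 2.4 and 2.5 give the claim.

If $r\ge15$, use Lemma 2.8, keeping colour $1$ and merging $2$ and $*$ into colour $0$. By Observation 2.5, no word is pure in colour $1$. Suppose $Z$ is monochromatic in colour $0$ and $|Z|=s_0+t+1\ge m+2$. Then $\lambda(Z)$ has length at least $15$ and no reduction in colour $1$, so its defect is at most $1$. Observation 2.4(2) gives $|Z|<s_0+t+1$, a contradiction. ∎

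## 3 Lower bounds on multicolour hypergraph Ramsey numbers

We use the recursion of Erdős and Rado [8], valid for $s>q\ge2$:
$$r_k(s+1;q+1)\le k^{\binom{R}{q}}+q,\qquad R=r_k(s;q).\tag{5}$$

*Proof of Corollary 1.4.* The lower bound is Theorem 1.2 for $k-1$ colours.

We prove the upper bound for all $r\ge3$. Put $R_j=r_k(s+j;r+j)$ and $q=r+j$. We have $k<\binom{R_j}{q}\le2^{R_j-1}$, since otherwise all $q$-sets could receive distinct colours. So (5) gives $R_{j+1}\le2^{R_j\binom{R_j}{q}}$. As $q+2\le q!$, it follows that
$$R_{j+1}^{\,q+2}\le2^{R_j^{\,q+1}}.$$
Induction on $j$ gives $R_t\le\operatorname{twr}_{t+1}(R_0^{\,r+1})$. ∎

Below, $c$ and $C$ are positive absolute constants that may change from line to line. Our starting points are the following known bounds.

- **(A)** $2^{cjs}<r_j(s;2)\le j^{js}$ for $j\ge2$ and $s\ge3$ [10, 13].
- **(B)** $r_j(3;2)\ge j^{cj}$ for all large $j$ ([16]; see also [19]).
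- **(C)** $r_2(s;3)>2^{cs^2}$ for $s\ge4$ [7].
- **(D)** For each fixed $r\ge4$ there is $c_r>0$ such that, for large $s$, we have $n\nrightarrow(s,r+1)^r$ whenever $n\le\operatorname{twr}_{r-1}(c_rs^{1/5})$ ([9], improving [4]).

In Corollary 1.5, only the term $\log k$ in the lower bound of part (1) depends on (B).

*Proof of Corollary 1.5.* Put $d=s-r$.

(1) The upper bound follows from (A) for $r=2$, and then from (5) for $r=3$. For $r>3$, use the bound $r_k(s;r)\le\operatorname{twr}_{r-2}(r_k(d+3;3)^4)$ proved above.

For $r=2$ the lower bound follows from (A) and (B). For $r\ge3$ we distinguish three cases.

*Case $k\ge8$.* Put $j=\lfloor(k-4)/2\rfloor$ and $n=r_j(d+2;2)-1$. By (A) and (B), $n\ge2^{ck\max\{d,\log k\}}$. By (2), $2^n\nrightarrow(d+3)^3_{2j}$. If $r>3$, apply Theorem 1.2 with $t=r-3$. We obtain $\operatorname{twr}_{r-1}(n)\nrightarrow(s)^r_k$.

*Case $4\le k\le7$ and $d\ge7$.* Put $e=\lfloor(d-1)/2\rfloor$ and $n=r_2(e;2)-1\ge2^{cd}$. By (2) and (1),
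$$2^n\nrightarrow(e+1)^3_4\quad\text{and}\quad\operatorname{twr}_3(n)\nrightarrow(2e+1)^4_4.$$
This settles $r\le4$. For $r>4$, Theorem 1.3(c) gives $\operatorname{twr}_{r-1}(n)\nrightarrow(r+2e+1)^r_4$, and $r+2e+1\le s$.

*Case $4\le k\le7$ and $d\le6$.* It suffices to show $r_4(r+1;r)>\operatorname{twr}_r(1)$, which is the standard shift-graph bound [5, 17]. Put $w_1=4$ and $w_{j+1}=\binom{w_j}{\lfloor w_j/2\rfloor}$. As in the construction of $\sigma$, an antichain turns walks over $w_{j+1}$ letters into walks over $w_j$ letters. Doing this $r-1$ times gives a $4$-colouring of the $r$-subsets of $[\![w_r]\!]$ in which the first $r$ and the last $r$ elements of any $(r+1)$-set get different colours. Finally $w_j\ge2\operatorname{twr}_j(1)+2$ by induction, since $\binom{2y}{y}\ge2^y+2$ for $y\ge2$.

(2) For $r=3$ this is (C). Otherwise put $e=\lfloor(d+1)/2\rfloor$ and $n=r_2(e;3)-1\ge2^{cd^2}$. By (1), $2^n\nrightarrow(2e-1)^4_2$. For $r>4$, Theorem 1.3(c) gives $\operatorname{twr}_{r-2}(n)\nrightarrow(r+2e-1)^r_2$, and $r+2e-1\le s$.

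(3) For $r\le15$ this is (D). For $r>15$, (D) provides $n\ge\operatorname{twr}_{14}(cd^{1/5})$ with $n\nrightarrow(d+14,16)^{15}$. Apply Theorem 1.3(a) with $t=r-15$. ∎

## 4 Subset-colouring of hypergraphs

Put $\operatorname{Log}x=\max\{1,\log x\}$.

**Corollary 4.1.** *For all $n,r\ge2$, with absolute implied constants,*
$$k(n,r)=\Theta\left(\frac{\operatorname{Log}^{(r-1)}(rn)}{\operatorname{Log}^{(r)}(rn)}\right).$$

*Proof.* Let $\kappa=\min\{k: r_k(r+1;r)>rn\}$. It is proved in [12] that $\kappa\le k(n,r)\le\kappa+5$.

Put $L=\operatorname{Log}^{(r-1)}(rn)$. Then $rn\le\operatorname{twr}_r(L)$, with equality if $L>1$. The lower bound in Corollary 1.5(1) gives $r_k(r+1;r)>rn$ for some $k=O(L/\operatorname{Log}L)$.

Conversely, suppose $L>1$ and put $k'=\max\{\kappa,4\}$. The upper bound in Corollary 1.5(1) gives $L<Ck'\log k'$, so $\kappa=\Omega(L/\operatorname{Log}L)$. If $L=1$, this lower bound is trivial. ∎

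## Appendix A: The remaining loss

Suppose Theorem 1.3(a) held without its additional vertex, for $k=2$ and some fixed $r$. Starting from $r+1\nrightarrow(r+1)^r_2$, it would show that $r_2(m+1;m)$ is a tower of height $m-O(1)$. This is a conjecture of Pudlák, Rödl and Wesley [18]. The best known height is $m/2-O(1)$ [2], and our results do not improve it.

The loss is unavoidable, already for one step, if the colour of a set with non-monotone splitting indices depends only on the shape of its binary splitting tree. For $x_0<\dots<x_r$ write $\delta_p=\delta(x_{p-1},x_p)$.

**Observation A.1.** *Let $r\ge3$ and $s_0,\dots,s_{k-1}\ge r+1$. Let $n$ be the largest integer with $n\nrightarrow(s_0,\dots,s_{k-1})^r$, witnessed by $f$. Suppose that $F\colon[[\![2^n]\!]]^{r+1}\to[\![k]\!]$*

- *gives each set with $\delta_1<\dots<\delta_r$ the colour $f(\{\delta_1,\dots,\delta_r\})$, and*
- *gives one and the same colour $i$ to all sets with $\delta_1<\dots<\delta_{r-1}>\delta_r$.*

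*Then $F$ has a monochromatic set of size $s_i+1$ in colour $i$.*

*Proof.* Some set $D$ of size $s_i-1$ is monochromatic under $f$ in colour $i$. Otherwise we could add a point and give colour $i$ to all $r$-sets containing it, contradicting the maximality of $n$. Put $d=\max D$ and
$$Z=\{0\}\cup\{2^e:e\in D\}\cup\{2^d+1\}.$$
An $(r+1)$-subset of $Z$ containing both $2^d$ and $2^d+1$ satisfies $\delta_1<\dots<\delta_{r-1}>\delta_r$. Every other $(r+1)$-subset has increasing splitting indices, all in $D$. So $Z$ is monochromatic in colour $i$, and $|Z|=s_i+1$. ∎

For $t=1$, the colourings of Section 2 that add no colour satisfy both hypotheses, as do the single-input colourings of [14]. Removing the last unit of loss would therefore require a colouring of a different kind.
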